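\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gH}{\mathrel{\mathcal H}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\leJ}{\le_{\mathcal J}}
\newcommand{\TSL}{\mathcal{TSL}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\DeclareMathOperator{\var}{\mathsf{var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Inherently Nonfinitely Based Involution Semigroups]{Inherently Nonfinitely Based\\ Finite Involution Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite involution semigroup is inherently nonfinitely based if and only if every Zimin word is an involutory isoterm for it. This answers a question of Auinger, Dolinka, and Volkov. We also describe these involution semigroups structurally and recognize them in polynomial time; a description was previously known only in the regular case. As an application, we find one whose variety omits the twisted semilattice.
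\end{abstract}

\maketitle

\section*{Introduction}

\citet{Sa87a}, in his work on problems of Burnside type, discovered that the absence of a finite identity basis can often be read off a single sequence of words. These are the \emph{Zimin words}
$$Z_1:=x_1,\qquad Z_{n+1}:=Z_nx_{n+1}Z_n.$$
A finite algebra is \emph{inherently nonfinitely based} if it lies in no locally finite variety that has a finite identity basis. Sapir proved that a finite semigroup has this property exactly when it satisfies no nontrivial identity of the form $Z_n\bumpeq w$. In \citep{Sa87b} he turned this criterion into an effective structural description.

Semigroups of matrices, relations, and diagrams usually carry an \emph{involution}, that is, a unary operation with $(xy)^\star\bumpeq y^\star x^\star$ and $(x^\star)^\star\bumpeq x$. When the involution is added to the signature, the picture changes: the 6-element Brandt monoid $B_2^1$ is inherently nonfinitely based as a semigroup, but not as an inverse semigroup \citep{Sa93}. \citet{ADV12} proved that the involutory version of Sapir's condition is still sufficient, and they left open the question of whether it is necessary. Partial converses appear in their paper and in \citep{Do10}. The strongest result so far is due to \citet{ADPV14}. It involves the \emph{twisted semilattice} $\TSL$, the semilattice $\{e,f,0\}$ with $ef=0$ whose involution swaps $e$ and $f$. They showed that a finite \textbf{regular} involution semigroup is inherently nonfinitely based if and only if its semigroup reduct is so and its variety contains $\TSL$. Without regularity, this condition was only known to be sufficient, and the description problem remained open.

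Here we settle both questions for all finite involution semigroups. The Zimin condition is necessary, and it has a structural equivalent that can be checked in polynomial time. The condition involving $\TSL$, on the other hand, is not necessary.

Our results have a parallel in the treatment of Kauffman monoids by \citet{ACHLV15}, whose Theorem~6 we use. There, Zimin words are played against local finiteness in semigroups that differ from finite ones by a commutative layer. The layer does no harm to the required local finiteness. It can, however, count letters, and in the proof of Theorem~9 of that paper a counter rules out starred letters with no help from $\TSL$. Both observations have finite counterparts. Central layers of subgroups turn out to be harmless. A counter whose reading survives in a regular $\mathcal J$-class modulo these layers excludes starred letters, and apart from $\TSL$ nothing else does.

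Section~\ref{sec:layers} introduces the structural notions that make this precise. Section~\ref{sec:criterion} proves the criterion, Theorem~\ref{thm:main}. Section~\ref{sec:applications} gives the algorithm, a 40-element example whose variety omits $\TSL$, and an application to matrices over finite commutative rings.

Several of our tools have earlier sources. The use of uniformly recurrent words and the role of the hypercentre are due to \citet{Sa87a,Sa87b}. Lemma~\ref{lm:values} and the plan of confining an infinite word to one $\mathcal R$-class come from \citep{Sa93,MS95,ADV12}. What is new is that regularity need not be assumed: one starred letter already produces a regular divisor of a Zimin word (Lemma~\ref{lm:stars}), and one such divisor controls a whole infinite word (Proposition~\ref{pr:finite}). The structural description in Proposition~\ref{pr:structure} is new as well.

\section{Regular classes and their central layers}
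\label{sec:layers}

Green's relations and the Rees theorem are used freely \citep[see][Chapters~2 and~3]{CP61}. We write $a\leJ b$ if $a$ lies in the ideal generated by $b$, and $H_a$ for the $\mathcal H$-class of $a$. In a periodic semigroup $\mathcal J=\mathcal D$, so a $\mathcal J$-class with one regular element consists of regular elements. Periodic semigroups are also \emph{stable}: $ab\gJ a$ implies $ab\gR a$, and $ab\gJ b$ implies $ab\gL b$.

From now on, $S$ is a finite involution semigroup and $d\ge2$ is an integer such that $S$ satisfies
\begin{equation}\label{eq:period}
x^d\bumpeq x^{2d}.
\end{equation}
For an element or a word $u$, put
$$\overline u:=(uu^\star)^du=u(u^\star u)^d.$$
In each involution semigroup satisfying \eqref{eq:period}, we have
\begin{equation}\label{eq:bar}
(uu^\star)^d\gR\overline u\gL(u^\star u)^d,
\end{equation}
so $\overline u$ is regular. Moreover,
\begin{equation}\label{eq:fix}
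u\leJ\overline u\quad\text{implies}\quad u=\overline u.
\end{equation}
Indeed, stability gives $u\gR\overline u\gR(uu^\star)^d$, and an idempotent is a left identity for its $\mathcal R$-class. A \emph{projection} is an idempotent fixed by the involution, such as $(uu^\star)^d$. For each projection $p$, the set $pSp$ is an involution monoid with identity element $p$.

Let $J$ be a regular $\mathcal J$-class of $S$. By the Rees theorem, we may identify $J$ with $I\times G\times\Lambda$, where $G$ is a group and $I$ and $\Lambda$ index the $\mathcal R$-classes and the $\mathcal L$-classes. For all $\lambda\in\Lambda$, $s\in S$, and $i\in I$, there is a \emph{coefficient} $[\lambda,s,i]\in G\cup\{0\}$ such that, for all $j,g,h,\mu$,
\begin{equation}\label{eq:coefficient}
(j,g,\lambda)\,s\,(i,h,\mu)=(j,\,g[\lambda,s,i]h,\,\mu)
\end{equation}
if the coefficient is nonzero, while the product falls outside $J$ otherwise. To see this, take an idempotent $e$ in the $\mathcal L$-class $\lambda$ and an idempotent $f$ in the $\mathcal R$-class $i$. Replacing $s$ by $esf$ does not change the product, and $esf$ lies in $J$ or strictly below it.

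Let $\{1\}=\Gamma_0\le\Gamma_1\le\cdots$ be the upper central series of $G$. It reaches its final term, the \emph{hypercentre} $\Gamma=\Gamma(G)$, in at most $|S|$ steps, and $G/\Gamma$ has trivial centre. For $a,b\in J$, we write $a\equiv b$ if $a=(i,g,\lambda)$ and $b=(i,h,\lambda)$ with $g\Gamma=h\Gamma$. Without coordinates, this says that $b\in\Gamma(H_e)a$ for an idempotent $e\gR a$, or equivalently, that $b\in a\Gamma(H_f)$ for an idempotent $f\gL a$. Thus $\equiv$ is an equivalence on the set of regular elements, and it is preserved by the involution.

We compare arbitrary elements $s,t\in S$ by their effect on regular classes. Write $s\preceq t$ if, for every regular $\mathcal J$-class $J$ and all $a,b\in J$,
$$asb\in J\quad\text{implies}\quad atb\in J\ \text{ and }\ asb\equiv atb.$$

\begin{lemma}\label{lm:order}
The relation $\preceq$ is a quasi-order compatible with multiplication and with the involution.
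\end{lemma}

\begin{proof}
Reflexivity and transitivity are clear. Let $s\preceq t$ and $u,v\in S^1$. If $a$, $b$, and $ausvb$ lie in $J$, then so do $au$ and $vb$, whence $ausvb\equiv autvb$. Thus $usv\preceq utv$. Finally, $s^\star\preceq t^\star$ because the involution permutes the regular $\mathcal J$-classes and preserves $\equiv$.
\end{proof}

We call $S$ \emph{nearly regular} if
\begin{enumerate}
\item[(N1)] $\overline a=a$ for every regular element $a\in S$, and
\item[(N2)] $s\preceq\overline s$ for every projection $p$ and every $s\in pSp$.
\end{enumerate}
By \eqref{eq:bar}, condition (N1) implies that each regular $\mathcal J$-class contains a projection and hence is closed under the involution. We shall need (N2) for a wider set of elements.

\begin{lemma}\label{lm:transfer}
Let $S$ be nearly regular. If $c\in S$ is regular and $u\in cS^1\cap S^1c$, then $u\preceq\overline u$.
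\end{lemma}

\begin{proof}
Put $h:=cc^\star$, $k:=c^\star c$, $p:=h^d$, and $q:=k^d$. By (N1), $pc=c=cq$, so $pu=u=uq$. Apply (N2) to $c^\star u\in qSq$ and to $uc^\star\in pSp$:
$$c^\star u\preceq c^\star(uu^\star h)^du,\qquad uc^\star\preceq u(ku^\star u)^dc^\star.$$
Multiplying the first relation by $h^{d-1}c$ on the left and the second by $ck^{d-1}$ on the right, we get $u\preceq(uu^\star h)^du$ and $u\preceq u(ku^\star u)^d$. Hence
$$u\preceq t:=(uu^\star h)^du(ku^\star u)^d.$$
Let $e:=(uu^\star)^d$ and $f:=(u^\star u)^d$. For $uu^\star\in pSp$ and $u^\star u\in qSq$, condition (N2) reads $uu^\star\preceq euu^\star$ and $u^\star u\preceq u^\star uf$. Since $t$ begins with $uu^\star$ and ends with $u^\star u$, we obtain $u\preceq v:=etf$.

We claim that $v\gR e$. By (N1), each regular element $a$ lies in $aa^\star S^1$. Therefore
\begin{equation}\label{eq:reflect}
\text{if $a$ is regular and $a\in S^1s$, then $as^\star\gR a$.}
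\end{equation}
The element $v$ arises from $e\in S^1u^\star$ by right multiplications, alternately by an element of $\{u,hu\}$ and by an element of $\{u^\star,ku^\star\}$. Suppose that $a\gR e$ and $a\in S^1u^\star$. Then $au\gR a$ by \eqref{eq:reflect}. Also $a=ap\in acS^1$, so $ac\gR a$, and \eqref{eq:reflect} applied to $ac\in S^1u^\star c$ gives $ahu\gR a$. In the same way, $a\gR e$ and $a\in S^1u$ imply $au^\star\gR a$ and $aku^\star\gR a$. The claim follows by induction.

As $v\in S^1f$, stability and \eqref{eq:bar} now yield $v\gH\overline u$. Thus $v$ is regular and $v=g\overline u$ for some $g\in H_e$. From $u\preceq v$ we get $\overline u\preceq\overline v=g\overline u$ by Lemma~\ref{lm:order} and (N1). Multiplying repeatedly by $g$, we conclude that
$$u\preceq g\overline u\preceq g^2\overline u\preceq\dots\preceq g^d\overline u=\overline u.\qedhere$$
\end{proof}

\section{A criterion for being inherently nonfinitely based}
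\label{sec:criterion}

Terms of involution semigroups are represented by \emph{involutory words}, that is, words in letters $x$ and \emph{starred letters} $x^\star$. A word without starred letters is \emph{plain}. A word $v$ is an \emph{involutory isoterm} for an involution semigroup, or for a variety, if no identity $v\bumpeq w$ with an involutory word $w\ne v$ holds there. By a \emph{starred Zimin identity} we mean an identity $Z_n\bumpeq w$ in which $w$ contains a starred letter.

We rely on two known results. The first deals with the semigroup reduct.

\begin{proposition}[\mdseries\citep{Sa87a,Sa87b}]\label{pr:sapir}
For a finite semigroup $S$ satisfying \eqref{eq:period}, the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is inherently nonfinitely based;
\item[(b)] $S$ satisfies no identity $Z_n\bumpeq w$ with a plain word $w\ne Z_n$;
\item[(c)] there are an idempotent $f$, an element $s$ of the monoid $M=fSf$, and an idempotent $e\in MsM$ such that no coset of\, $\Gamma(H_e)$ in $H_e$ contains both $ese$ and $es^{d+1}e$.
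\end{enumerate}
\end{proposition}

For a semigroup variety $\mathbf W$, the \emph{Mal'cev product} $\mathbf{Com}\malcev\mathbf W$ consists of the semigroups that map onto a member of $\mathbf W$ so that the preimage of each idempotent is commutative. We write $\var\mathbf K$ for the variety generated by $\mathbf K$.

\begin{proposition}[{\mdseries\citep[Theorem~6]{ACHLV15}}]\label{pr:malcev}
Let $\mathbf W$ be a locally finite semigroup variety, and let $\mathbf V$ be a variety of involution semigroups whose reducts lie in $\var(\mathbf{Com}\malcev\mathbf W)$. If all Zimin words are involutory isoterms for $\mathbf V$, then $\mathbf V$ has no finite identity basis.
\end{proposition}

Our task is thus to understand starred Zimin identities. Let $Y_m$ denote $Z_m$ without its last letter, so that $Z_m=Y_mx_1$.

\begin{lemma}\label{lm:values}
Fix values of the letters in $S$, and let $z_m$ and $y_m$ be the values of $Z_m$ and $Y_m$. Then $z_i\gJ z_{i+1}$ for some $i\le|S|$. Whenever $z_i\gJ z_{i+1}$, the element $z_i$ is regular and $y_m\gR z_m$ for all $m>i$.
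\end{lemma}

\begin{proof}
The first assertion holds because $z_{m+1}\leJ z_m$ for all $m$. Suppose that $z_i\gJ z_{i+1}=z_isz_i$. By stability, $z_i=z_isz_it$ for some $t\in S^1$. Then $z_i=(z_is)^dz_it^d$, whence $z_i=(z_is)^dz_i$, and $z_i$ is regular. Since $Z_i$ is a prefix of $Y_{i+1}$, which is a prefix of $Z_{i+1}$, we have $y_{i+1}\gR z_{i+1}$. It remains to note that $Z_{i+1}$ is a suffix of $Z_m$ and that $\mathcal R$ is a left congruence.
\end{proof}

\begin{lemma}\label{lm:stars}
A starred Zimin identity implies, for each $k$, an identity $Z_N\bumpeq v$ in which $(x_1x_1^\star)^k$ is a factor of $v$. Together with \eqref{eq:period}, it forces $\overline a=a$ for every regular element $a$.
\end{lemma}

\begin{proof}
Let $Z_n\bumpeq w$ be the given identity. It implies $Z_{n+1}\bumpeq Z_nx_{n+1}w$, whose right-hand side has a factor $x_ix_j^\star$. Substitute $x_{l+1}x_1$ for each letter $x_l$ and multiply by $x_1$ on the left. The result is an identity $Z_m\bumpeq v_1$, where $m=n+2$ and $x_1x_1^\star$ is a factor of $v_1$.

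Suppose that we have derived $Z_N\bumpeq sut$, where $u=(x_1x_1^\star)^k$ and the words $s,t$ may be empty. The word $Z_{N+m-1}$ is the image of $Z_m$ under $x_1\mapsto Z_N$, $x_i\mapsto x_{N+i-1}$ for $i>1$. Put $\theta(x_1):=u$ and $\theta(x_i):=tx_{N+i-1}s$ for $i>1$. Then we can derive
$$Z_{N+m-1}\bumpeq s\,\theta(Z_m)\,t\bumpeq s\,\theta(v_1)\,t.$$
The last word contains $uu^\star=(x_1x_1^\star)^{2k}$. This proves the first assertion.

For the second, take $k=d+1$, so that $\overline{x_1}$ is a factor of $v$. Let $aa'a=a$, and substitute $a$ for $x_1$ and $a'$ for all other letters. The value of $Z_N$ is $a$. Hence $a\leJ\overline a$, and \eqref{eq:fix} applies.
\end{proof}

\begin{proposition}\label{pr:finite}
If $S$ satisfies a starred Zimin identity, then $S$ belongs to a locally finite, finitely based variety of involution semigroups.
\end{proposition}

\begin{proof}
We first collect finitely many identities of $S$. Let $m:=|S|+1$ and let $y$ be a new letter. We claim that $S$ satisfies
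\begin{equation}\label{eq:extend}
\tau\bumpeq(\tau x_1x_1^\star\tau^\star)^d\,\tau,\qquad\text{where }\tau:=\overline{yY_m}.
\end{equation}
Let $t$ and $a$ be the values of $\tau$ and $x_1$ under some evaluation. Since $\tau$ ends with $Y_m$, Lemma~\ref{lm:values} gives $t\gR ta$. As $t$ is regular, so is $ta$, and $ta=\overline{ta}$ by Lemma~\ref{lm:stars}. By \eqref{eq:bar}, the idempotent $(taa^\star t^\star)^d$ is $\mathcal R$-related to $t$. This proves \eqref{eq:extend}.

Next, let $G_0$ be the direct product of the maximal subgroups of $S$. A group satisfying all plain identities of $S$ is locally finite, and each of its finite subgroups is a homomorphic image of a subgroup of a finite direct power of $S$. So the group lies in $\var G_0$. The laws of a finite group are finitely based \citep{OP64}. By compactness, there is a finite set $\Sigma$ of plain identities of $S$ such that every group satisfying $\Sigma$ lies in $\var G_0$, and hence is locally finite.

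Let $\mathbf U$ be the variety of involution semigroups defined by \eqref{eq:period}, \eqref{eq:extend}, $\Sigma$, and the given starred Zimin identity. It contains $S$. Suppose that some finitely generated $T\in\mathbf U$ is infinite, and let $A$ be a finite set generating $T$ as a semigroup. We use the same notation for a word over $A$ and for its value in $T$.

Call a word over $A$ \emph{shortest} if no shorter word has the same value. There are infinitely many shortest words, and their factors are shortest too. By the standard compactness argument \citep[see][]{Sa87a}, there is a right infinite word $\mathbf w$ all of whose factors are shortest and which is \emph{uniformly recurrent}. The latter means that for each $L$ there is $R(L)$ such that every factor of length $R(L)$ contains all factors of length at most $L$. Below, a \emph{factor} is a factor of $\mathbf w$. We use the following familiar property.
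\begin{enumerate}
\item[$(*)$] For each factor $u$ and each $n$, every sufficiently long factor ending with $u$ has a suffix $\theta(Z_n)$, where $\theta$ substitutes nonempty words for letters and $\theta(x_1)=u$.
\end{enumerate}
Indeed, length $|u|$ suffices for $n=1$. If length $L$ suffices for $n$, then length $R(L)+1+L$ suffices for $n+1$, since the suffix $\theta(Z_n)$ found among the last $L$ letters occurs again among the first $R(L)$ letters.

Apply $(*)$ to each letter of $\mathbf w$. We obtain $L$ such that every factor of length at least $L$ has a suffix $\theta(Z_m)$ in which $\theta(x_1)$ is its last letter. Fix a factor $f$ of length $L$. We claim that
\begin{equation}\label{eq:trap}
\overline f\,v\gR\overline f\quad\text{in $T$ whenever $fv$ is a factor.}
\end{equation}
This is trivial for empty $v$. Suppose that it holds for $v$ and that $fva$ is a factor, where $a\in A$. The element $t:=\overline fv=(ff^\star)^dfv$ is then regular, so $t=\overline t$ by Lemma~\ref{lm:stars}. Write $fva=s\,\theta(Z_m)$ with $\theta(x_1)=a$, and put $\theta(y):=(ff^\star)^ds$. Then $t=\theta(yY_m)$, and so $\theta(\tau)=\overline t=t$. Now \eqref{eq:extend} gives $t\in taT$. Thus $ta\gR t$, which proves \eqref{eq:trap}.

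Every factor $u$ occurs in some $v$ as in \eqref{eq:trap}, so $\overline f\leJ u$. Conversely, by Lemma~\ref{lm:stars}, $T$ satisfies an identity $Z_N\bumpeq v'$ where $v'$ contains $\overline{x_1}$. By $(*)$, there is a factor $g=\theta(Z_N)$ with $\theta(x_1)=f$, and then $g\leJ\overline f$. Therefore all factors containing $g$ lie in the regular $\mathcal J$-class of $\overline f$. By stability, those that begin and end with $g$ lie in $H_g$.

Write a suffix of $\mathbf w$ as $gv_1gv_2g\cdots$, where the words $v_i$ have bounded length, and let $g_k:=gv_1g\cdots v_kg$. Take an inverse $g'$ of $g$ in $T$. Right multiplication by $g'$ maps $H_g$ bijectively onto the group $H_{gg'}$, and
$$g_kg'=(gv_1gg')(gv_2gg')\cdots(gv_kgg').$$
The bracketed elements belong to $H_{gg'}$ and take finitely many values. Since $H_{gg'}$ satisfies $\Sigma$, they generate a finite subgroup. Hence two of the words $g_k$ have the same value. This is impossible, because they are shortest words of different lengths. So $\mathbf U$ is locally finite.
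\end{proof}

We now determine when Proposition~\ref{pr:finite} applies.

\begin{proposition}\label{pr:structure}
A finite involution semigroup $S$ satisfies a starred Zimin identity if and only if it is nearly regular.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $S$ be nearly regular. Put $m:=|S|$, choose $r$ with $2^r\ge d+2$, and let $V_k:=Z_{m+kr}$. The word $V_{k+1}$ consists of $2^r$ copies of $V_k$ separated by single letters. Put $U_0:=\overline{V_0}$, and obtain $U_{k+1}$ from $V_{k+1}$ by replacing the copies numbered $2,\dots,d+1$ with $U_k$. Each $U_k$ contains a starred letter. We show that $S$ satisfies $V_K\bumpeq U_K$ for $K:=m(m+2)$.

Fix an evaluation, and let $v_k$ and $u_k$ be the values of $V_k$ and $U_k$. By Lemma~\ref{lm:values}, $v_0\in cS^1\cap S^1c$ for some regular element $c$. So $v_0\preceq u_0$ by Lemma~\ref{lm:transfer}, and $v_k\preceq u_k$ for all $k$ by Lemma~\ref{lm:order}. The sequence $v_0,\dots,v_K$ descends with respect to $\leJ$ and meets at most $m$ classes. Hence some $m+2$ consecutive terms $v_k,\dots,v_{k+m+1}$ lie in one $\mathcal J$-class $J$, which is regular by Lemma~\ref{lm:values}.

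The first and the last copies of $V_k$ in $V_{k+1}$ were left intact. Thus $v_{k+1}=v_ksv_k$ and $u_{k+1}=v_ktv_k$ with $s\preceq t$, and so $v_{k+1}\equiv u_{k+1}$. In other words, their group coordinates differ by an element of $\Gamma=\Gamma_m$.

Each further step removes one central layer. Suppose that $k<l\le k+m$ and
$$v_l=(i,g,\lambda),\qquad u_l=(i,g\gamma,\lambda),\qquad\gamma\in\Gamma_j,\quad j\ge1.$$
By \eqref{eq:coefficient}, we have $v_{l+1}=(i,gc_1gc_2\cdots g,\lambda)$ for certain coefficients $c_1,c_2,\ldots\in G$. The element $u_{l+1}$ is given by the same expression with exactly $d$ occurrences of $g$ replaced by $g\gamma$. Now $\gamma$ is central modulo $\Gamma_{j-1}$, and $\gamma^d=1$. So the group coordinates of $v_{l+1}$ and $u_{l+1}$ differ by an element of $\Gamma_{j-1}$. After $m$ steps we arrive at $v_{k+m+1}=u_{k+m+1}$, and this equality persists for all larger indices.

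\smallskip
\emph{Necessity.} Let $S$ satisfy a starred Zimin identity $Z_n\bumpeq w$. Condition (N1) holds by Lemma~\ref{lm:stars}, so we have to prove (N2). Substituting $x_1$ for any extra letters, we may assume that $w$ involves only $x_1,\dots,x_n$.

Choose the largest $j\le n$ for which $Z_n$ and $w$ remain distinct after the letters $x_1,\dots,x_{j-1}$ and their starred versions are deleted. Put $x:=x_j$. The identity that remains has the form
\begin{equation}\label{eq:top}
x\,\xi_1\,x\cdots\xi_L\,x\bumpeq w_0\,\xi_1\,w_1\cdots\xi_L\,w_L,
\end{equation}
where $\xi_1\cdots\xi_L$ is the Zimin word in the letters $x_{j+1},\dots,x_n$ (empty if $j=n$), and the $w_l$ are possibly empty words in $x$ and $x^\star$. Some $w_l$ differs from $x$; denote it by $v$. For each projection $p$, the monoid $pSp$ satisfies \eqref{eq:top}, since we may substitute $p$ for the deleted letters. The empty word takes the value $p$ there. We claim that
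\begin{equation}\label{eq:one}
s\preceq v(s)\quad\text{for every projection $p$ and every $s\in pSp$.}
\end{equation}

Let $a$, $b$, and $asb$ lie in a regular class $J$. Replacing $a$ by $ap$ and $b$ by $pb$, we may assume that $a\in Sp$ and $b\in pS$. Let $\lambda$ index the $\mathcal L$-class of $a$, let $i$ index the $\mathcal R$-class of $b$, and write $[t]$ for $[\lambda,t,i]$. Then $[s]\ne0$, and the $\mathcal H$-class $H:=\{i\}\times G\times\{\lambda\}$ is contained in $pSp$. In \eqref{eq:top}, substitute $s$ for $x$ and arbitrary elements of $H$ for the other letters, and multiply by $a$ on the left and by $b$ on the right. By \eqref{eq:coefficient}, all $[w_l(s)]$ are nonzero, and
$$[s]\,\xi_1\,[s]\cdots\xi_L\,[s]=[w_0(s)]\,\xi_1\,[w_1(s)]\cdots\xi_L\,[w_L(s)]$$
for all values of $x_{j+1},\dots,x_n$ in $G$.

Consider this equality in $G/\Gamma$. If $j<n$, the letter $x_n$ occurs once on each side, so the equality reads $Px_nQ=P'x_nQ'$ with $P,Q,P',Q'$ independent of $x_n$. As $x_n$ is arbitrary, $(P')^{-1}P$ equals $Q'Q^{-1}$ and is central. The centre of $G/\Gamma$ is trivial, so $P=P'$ and $Q=Q'$. These equalities have the same form as before, with one letter fewer. By induction, $[w_l(s)]\Gamma=[s]\Gamma$ for all $l$. This proves \eqref{eq:one}.

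It remains to replace $v(s)$ by $\overline s$ in \eqref{eq:one}.

\smallskip
\emph{Case 1: for some projection $p$, the monoid $pSp$ contains a regular element $r$ of $S$ that lies in no subgroup.} Let $J$ be the $\mathcal J$-class of $r$. By (N1), $J$ is closed under the involution and contains $r^\star rr^\star$, whereas $r^2\notin J$ and $(r^\star)^2\notin J$. By \eqref{eq:one}, $r^\star v(r)r^\star\in J$. Hence $x$ and $x^\star$ alternate in the word $x^\star vx^\star$, that is, $v=(xx^\star)^kx$, and $k\ge1$ because $v\ne x$. For all $p$ and all $s\in pSp$, it follows that
$$s\preceq(ss^\star)^ks\preceq(ss^\star)^{2k}s\preceq\dots\preceq(ss^\star)^{dk}s=\overline s.$$

\emph{Case 2: for every projection $p$, all regular elements of $S$ that belong to $pSp$ lie in subgroups.} Let $p,s,a,b,J,H$ be as in the proof of \eqref{eq:one}, and put $C:=J\cap pSp$. For $y,z\in C$, the intersection of the $\mathcal L$-class of $y$ with the $\mathcal R$-class of $z$ lies in $C$, so it is a group. Hence $yz\in C$. Thus $C$ is a subsemigroup, and it is closed under the involution by (N1). Let
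$$M:=\{t\in pSp\mid ytz\in C\text{ for some }y,z\in C\}.$$
If $ytz\in C$, then $yt\in C$, so for every $z'\in C$ we have $ytz'\in C$ and therefore $tz'\in C$. Thus $tC\subseteq C$, and dually $Ct\subseteq C$. It follows that $M$ is an involution submonoid of $pSp$ with the ideal $C$. It contains $s$, since $HsH\subseteq C$.

For $t,t'\in M$, write $t\approx t'$ if $ytz\equiv yt'z$ for all $y,z\in C$. This is a congruence of the involution monoid $M$, and $t\approx v(t)$ for all $t\in M$ by \eqref{eq:one}. It suffices to show that $s\approx\overline s$. Indeed, taking $y,z\in H$ then gives $[s]\Gamma=[\overline s]\Gamma$, that is, $asb\equiv a\overline sb$.

If $v$ is empty or $v=x^\star$, then $M/{\approx}$ is commutative. Looking at a maximal subgroup of $C$, we see that $G/\Gamma$ is abelian, and hence trivial. In this case any two elements of $M$ are $\approx$-related.

Otherwise $v$ has length at least 2. Iterating the map $t\mapsto v(t)$, starting from $s$, we reach a periodic point $r\approx s$. This element can be written as an arbitrarily long product of factors $r$ and $r^\star$. In a finite semigroup, every sufficiently long product lies in the ideal generated by the idempotents. So $r\leJ e$ for an idempotent $e$ of the subsemigroup generated by $r$ and $r^\star$. We have $e\leJ r$ or $e\leJ r^\star$, and $e\gJ e^\star$ by (N1). Hence $r\gJ e$, so $r$ is regular. Therefore $\overline s\approx\overline r=r\approx s$.
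\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
For a finite involution semigroup $S$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is inherently nonfinitely based;
\item[(ii)] every Zimin word is an involutory isoterm for $S$;
\item[(iii)] the semigroup reduct of $S$ is inherently nonfinitely based and $S$ is not nearly regular;
\item[(iv)] $S$ lies in no finitely based variety whose semigroup reducts belong to $\var(\mathbf{Com}\malcev\mathbf W)$ for some locally finite semigroup variety $\mathbf W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Propositions~\ref{pr:sapir} and~\ref{pr:structure}, and (ii) implies (iv) by Proposition~\ref{pr:malcev}. The reducts of the members of a locally finite variety of involution semigroups generate a locally finite variety $\mathbf W$, and $\mathbf W\subseteq\mathbf{Com}\malcev\mathbf W$. So (iv) implies (i).

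Finally, suppose that (ii) fails, so that $S$ satisfies a nontrivial identity $Z_n\bumpeq w$. If $w$ contains a starred letter, then (i) fails by Proposition~\ref{pr:finite}. If $w$ is plain, Proposition~\ref{pr:sapir} places the reduct of $S$ in a locally finite semigroup variety with a finite basis. The same basis defines a locally finite variety of involution semigroups, because an involution semigroup generated by a set $X$ is generated by $X\cup X^\star$ as a semigroup. Again (i) fails.
\end{proof}

\begin{remark}
If $S$ is regular, then (N1) says that $\overline s=s$ for all $s$, and (N2) follows. In this case (iii) amounts to the description of \citet{ADPV14}, with (N1) expressing the absence of $\TSL$. Condition (N2) is thus the part of the answer that cannot be seen on regular semigroups.
\end{remark}

\begin{remark}
Lemma~\ref{lm:stars} does not require finiteness. It shows that an involution semigroup satisfying a starred Zimin identity is locally finite whenever it has a zero and each of its elements has a zero power. Otherwise, take $\mathbf w$ as in the proof of Proposition~\ref{pr:finite} and a letter $a$ of $\mathbf w$. Since $(aa^\star)^k=0$ for some $k$, Lemma~\ref{lm:stars} and $(*)$ give a factor equal to $0$, and then no longer factor containing it is shortest.
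\end{remark}

\section{Applications}
\label{sec:applications}

We begin with the algorithmic consequence of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:algorithm}
Given the tables of a finite involution semigroup, one can decide in polynomial time whether it is inherently nonfinitely based.
\end{theorem}

\begin{proof}
The element $s^d$ is the unique idempotent power of $s$. These powers, Green's relations, the maximal subgroups, and their hypercentres can all be computed in polynomial time. Conditions (N1), (N2), and Proposition~\ref{pr:sapir}(c) can then be checked by running through tuples of at most four elements. This decides Theorem~\ref{thm:main}(iii).
\end{proof}

Next we show that (N2) cannot be omitted, so that the description in \citep{ADPV14} does not extend beyond regular semigroups. The example joins a finite counter to an adjacency semigroup in the sense of \citet{JV10}.

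\begin{theorem}\label{thm:example}
There is a $40$-element inherently nonfinitely based involution monoid whose variety does not contain $\TSL$.
\end{theorem}

\begin{proof}
On the set $X:=\{0,1,2\}\times\{+,-\}$, define a map $\sigma$ and a reflexive symmetric relation $\sim$ by
\begin{gather*}
\sigma(k,\varepsilon):=(\min\{k+1,2\},\varepsilon),\\
(k,\varepsilon)\sim(l,\delta)\iff\varepsilon=\delta\ \text{ or }\ k+l\le1.
\end{gather*}
Then $\sigma^2=\sigma^3$. Moreover, $\sigma\alpha\sim\beta$ if and only if $\alpha\sim\sigma\beta$: for points of opposite signs, both conditions say that the first coordinates of $\alpha$ and $\beta$ are $0$.

Let $S:=\{1,c,c^2,0\}\cup(X\times X)$, where $1$ is an identity element, $0$ is a zero, $c^3=c^2$, and
\begin{gather*}
c(\alpha,\beta):=(\sigma\alpha,\beta),\qquad(\alpha,\beta)c:=(\alpha,\sigma\beta),\\
(\alpha,\beta)(\alpha',\beta'):=\begin{cases}(\alpha,\beta')&\text{if }\beta\sim\alpha',\\0&\text{otherwise.}\end{cases}
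\end{gather*}
The element $c^2$ acts through $\sigma^2$. The two properties of $\sigma$ make this multiplication associative. The map that sends $(\alpha,\beta)$ to $(\beta,\alpha)$ and fixes $1,c,c^2,0$ is an involution, and we may take $d=2$.

Since $\sim$ is reflexive, every $a\ne c$ satisfies $aa^\star a=a$. As $c$ is not a square, $S$ satisfies $x^2(x^2)^\star x^2\bumpeq x^2$. This identity fails in $\TSL$, so $\TSL\notin\var S$.

The elements $1$ and $0$, together with the four pairs formed from the points $(2,+)$ and $(2,-)$, make up a copy of $B_2^1$. Hence the reduct of $S$ is inherently nonfinitely based. For the idempotent $e:=\bigl((0,-),(0,+)\bigr)$, we have $ece=e$, while $e\overline ce=ec^2e=0$. So (N2) fails for $p=1$ and $s=c$, and Theorem~\ref{thm:main} applies.
\end{proof}

The counter above is not central. Our last application illustrates the opposite situation, in which the nonregular elements can be detected only within commutative subgroups. For fields, the result is due to \citet{ADV12}.

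\begin{theorem}\label{thm:matrices}
Let $R$ be a finite commutative ring with $1\ne0$, and let $n\ge2$. The monoid $M_n(R)$ of $n\times n$ matrices, with transposition as its involution, is inherently nonfinitely based if and only if $n\ge3$ or some residue field $F$ of $R$ satisfies $|F|\not\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Suppose that the condition holds. Then, over some residue field $F$, there is a nonzero row $v$ of length $n$ with $vv^T=0$. The matrix $a$ whose first row is $v$ and whose other rows vanish is regular, and $aa^T=0$. So (N1) fails in $M_n(F)$. This monoid contains $B_2^1$, so it is inherently nonfinitely based by Theorem~\ref{thm:main}. The same is then true of $M_n(R)$, which maps onto it.

Now let $n=2$ and $|F|\equiv3\pmod4$ for every residue field $F$. We show that $M_2(R)$ is nearly regular. In a direct product of monoids, (N1) and (N2) can be checked componentwise, so we may assume that $R$ is local. Since $-1$ is not a square in $F$, each $s\in M_2(F)$ has the same rank as $ss^T$, and hence the same rank as $\overline s$. By \eqref{eq:fix}, $\overline s=s$ in $M_2(F)$. Thus, for $s\in M_2(R)$, the matrices $s$ and $\overline s$ have the same reduction over $F$.

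Idempotent matrices over a local ring are conjugate to diagonal ones with entries $0$ and $1$. So $M_2(R)$ has three regular $\mathcal J$-classes: $\{0\}$, the group of units, and the class $J$ of $e:=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. For the first two, the requirements of (N1) and (N2) are immediate, because $\overline s=s$ when $s$ is zero or invertible. A matrix $t\leJ e$ lies in $J$ exactly when it has an invertible entry, that is, when its reduction is nonzero. Therefore $a\in J$ implies $\overline a\in J$, and $\overline a=a$ by \eqref{eq:fix}. Likewise, $a,b,asb\in J$ imply $a\overline sb\in J$, whence $asb\gH a\overline sb$. The group $H_e\cong R^\times$ is abelian, so $\equiv$ coincides with $\mathcal H$ on $J$. Thus (N2) holds, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
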